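\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Vb}{\overline{V}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wid}{wd}

\title{Local digital estimators of all intrinsic volumes\\ for isotropic Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which specific intrinsic volumes of a stationary isotropic Boolean model in $\R^d$ can be estimated without asymptotic bias by weighted configuration counts. If a fixed ball slides freely in the grains, all of them can, in every dimension, and the bias is of second order in the lattice distance. The same holds for regular sets in the design based setting. For arbitrary convex grains, only volume and surface area can be estimated, whatever the size of the configurations. In the plane we compute the bias caused by corners and show that a lower bound on the angles may replace smoothness. In three dimensions no such bound suffices.
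\end{abstract}

\section{Introduction}\label{intro}
Let $\Xi\subseteq\R^d$, $d\ge2$, be a stationary random set of which only the binary image $\Xi\cap a\Z^d$ is known, $a>0$ being the lattice distance. From this image one wants to obtain the specific intrinsic volumes $\Vb_j(\Xi)$, which include the densities of volume, surface area, and Euler characteristic. A local estimator moves a window of $n\times\dots\times n$ lattice points across the image and adds up weights depending only on the black and white pattern in the window. The size $n$ stays fixed as $a\to0$. We study whether the weights can be chosen such that the mean tends to $\Vb_j(\Xi)$ when $\Xi$ is an isotropic Boolean model with convex grains.

Ohser, Nagel, and Schladitz \cite{ONS} computed the bias of particular algorithms for this model and showed that the surface area can be estimated without asymptotic bias. For $d=n=2$, Svane \cite{Sv1} characterized the asymptotically unbiased weights by linear equations, assuming that a ball of fixed radius slides freely in the grains. The resulting bias is $O(a^2)$ for the boundary length and $O(a)$ for the Euler characteristic. The strongest results we know of are those of H\"ormann and Svane \cite{HS} for $d=3$ and $n=2$. They estimate $\Vb_2$ and $\Vb_1$ under the sliding ball condition, and $\Vb_0$ when the grains are balls with radii bounded from below. They also show that isotropy cannot be dropped. This leaves the Euler characteristic for non-spherical grains in $\R^3$, all $j\le d-3$ in higher dimensions, and $j\le d-2$ for non-smooth grains.

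Our main result, Theorem \ref{main}, is that under the sliding ball condition \emph{every} $\Vb_j$ in \emph{every} dimension has a local estimator with bias $O(a^2)$. The weights depend only on $d$ and $j$. The radius of the sliding ball may be random, subject to a moment condition.

One would like to have this for all convex grains, but that is false. By Theorem \ref{neg}, no local estimator for $\Vb_j$ with $j\le d-2$ is asymptotically unbiased for all parallelepiped grains, even if the weights depend arbitrarily on $a$. For $d=3$, polytopes with arbitrarily blunt edges already give counterexamples. Kampf \cite{Ka} and Svane \cite{Sv2} proved non-existence results for polytopes on a lattice of fixed orientation. These do not cover our situation, since a bias may disappear on averaging over rotations, as it does for the surface area.

Sections \ref{local} and \ref{boolean} fix the notation. In Section \ref{design} we construct estimators for a single regular set on an isotropic lattice, extending the case $j\ge d-2$ of \cite{Sv3} to all $j$. Combining cell counts with integral geometry is an old idea, see e.g.\ \cite{SB,ONS}, and we also use Banchoff's index of a vertex \cite{Ba} and an Ehrhart type polynomial. What the construction adds is that the weights only respond to boundary normals in a prescribed cone. This allows us in Section \ref{smooth} to multiply the estimators and so produce the non-linear terms of the Miles formulas. The non-existence results are proved in Section \ref{poly}.

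Section \ref{plane} extends the bias formula of \cite{Sv1} to all window sizes and to planar convex grains with corners. In Section \ref{weights} we find that corners determine the parameter left free in \cite{Sv1}, and that any lower bound on the angles permits an asymptotically unbiased estimator for $\Vb_0$. The latter is a counterpart of a result in \cite{Sv2} for a single convex particle. We have not tried to minimize $n$, and we do not decide whether an angle bound suffices when $d\ge4$.

\section{Local digital estimators}\label{local}
Put $I_n=\{0,\dots,n-1\}^d$. A configuration is a subset $\xi\subseteq I_n$, and a set $Y\subseteq\R^d$ shows the configuration $\xi_a(Y)=\{x\in I_n\mid ax\in Y\}$. A weight function is a real function $w$ of the configuration. By inclusion--exclusion it has unique expansions
\begin{equation}\label{expand}
w(\xi)=\sum_{S\subseteq I_n}\alpha_S1_{\{\xi\cap S=\emptyset\}}=\sum_{T\subseteq I_n}m_T1_{\{T\subseteq\xi\}}.
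\end{equation}
Translating the window does not affect the means below, so any finite subset of $\Z^d$ may serve as window.

Integrals $\int\cdots dg$ extend over the rigid motions $gx=\rho x+y$, with the invariant probability measure for $\rho\in SO(d)$ and Lebesgue measure for $y$. For a compact set $X$ of positive reach and a compact convex set $Q$, the principal kinematic formula \cite[Theorem 6.11]{Fe} states that
\begin{equation}\label{kin}
\int\chi(gX\cap Q)\,dg=\sum_{k=0}^db_kV_k(Q)V_{d-k}(X),
\end{equation}
where $\chi$ is the Euler characteristic, $b_0=1$, and the $b_k>0$ depend only on $d$.

In the design based setting, a compact set $X$ is observed on a uniformly translated and rotated copy of $a\Z^d$. For $w(\emptyset)=0$, the estimator $\hat V_j(X)$ is $a^j$ times the sum of the weights over all positions of the window. Hence
\begin{equation}\label{meanX}
E\hat V_j(X)=a^{j-d}\int w(\xi_a(gX))\,dg.
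\end{equation}

\section{The Boolean model}\label{boolean}
All Boolean models $\Xi$ below are stationary and isotropic with intensity $\gamma$. The typical grain $K$ is compact and convex with interior points, and $v_i=\gamma EV_i(K)$ is finite for $i=0,\dots,d$. Thus $\Xi$ is the union of a Poisson process of convex sets with intensity measure $\Theta=\gamma E\int1_{\{gK\in\,\cdot\,\}}dg$. The Miles formulas \cite[Theorem 9.1.4]{SW} read
\begin{equation}\label{miles}
\Vb_{d-q}(\Xi)=e^{-v_d}M_q(v_{d-1},\dots,v_{d-q}),\qquad q=1,\dots,d.
\end{equation}
Here $M_q(z_1,\dots,z_q)$ is a linear combination of the monomials $z_{k_1}\cdots z_{k_m}$ with $k_1+\dots+k_m=q$, whose coefficients are non-zero and depend only on $d$ and $q$.

The estimator $\hat V_j(\Xi)$ is $a^{j-d}$ times the average of $w(\xi_a(\Xi-z))$ over a finite set of points $z\in a\Z^d$. Writing $\Lambda_a(S)=\Theta(Y\mid Y\cap aS\ne\emptyset)$, we get from \eqref{expand}
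\begin{equation}\label{mean}
E\hat V_j(\Xi)=a^{j-d}\sum_S\alpha_Se^{-\Lambda_a(S)}.
\end{equation}
Moreover,
\begin{equation}\label{UT}
\Lambda_a(S)=\gamma\sum_{\emptyset\ne T\subseteq S}(-1)^{|T|-1}EU_T(K,a),\qquad U_T(K,a)=\int1_{\{aT\subseteq gK\}}\,dg.
\end{equation}

\section{Intrinsic volumes in the design based setting}\label{design}
A closed set $X$ is $r$-regular if each $x\in\partial X$ lies on two balls of radius $r$, one contained in $X$ and one with interior disjoint from $X$. Such a set has positive reach. In this section and the next, $C$ denotes positive constants depending only on $d$.

\begin{thm}\label{single}
There are weight functions $f_1,\dots,f_d$, depending only on $d$, such that for all compact $r$-regular $X$ and all $a\le r/C$,
\begin{equation}\label{singlebound}
\Big|\int f_k(\xi_a(gX))\,dg-a^kV_{d-k}(X)\Big|\le C\Ha^{d-1}(\partial X)\,a^{k+2}r^{-k-1}.
\end{equation}
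In particular, the weights $f_{d-j}$ give $E\hat V_j(X)=V_j(X)+O(a^2)$.
\end{thm}

Choose linearly independent $u_1,\dots,u_d\in2\Z^d$ such that the cone $\Sigma$ they generate has the vectors $-e_1$ and $\pm e_i-e_1$, $i\ge2$, in its interior. This is possible since these vectors have negative first coordinate; it will only matter in Section \ref{smooth}. Put
\[
\Delta=\conv\{0,u_1,\dots,u_d\},\qquad F=\conv\{u_1,\dots,u_d\}.
\]
The hyperplanes $x_i\in\Z$ and $x_i-x_l\in\Z$ cut $\R^d$ into the simplices of the Freudenthal triangulation \cite{Fr}. Let $\T$ be its image under the linear map $e_1+\dots+e_i\mapsto u_i$. Then $\T$ is periodic with respect to its vertex lattice $\Gamma\subseteq2\Z^d$, it is refined by $\frac12\T$, and $N\Delta$ and $NF$ are unions of its simplices for all integers $N\ge1$. For a finite union $Q$ of simplices of $h\T$, let
\[
\chi_h(Y,Q)=\sum_{\sigma\in h\T,\ \sigma\subseteq Q}(-1)^{\dim\sigma}1_{\{\text{all vertices of $\sigma$ lie in $Y$}\}}.
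\]

\begin{lem}\label{ehrhart}
For compact $X$ and $P\in\{\Delta,F\}$, the integral $\int\chi_a(gX,aNP)\,dg$ is a polynomial in $N\ge1$ of degree at most $d$.
\end{lem}

\begin{proof}
Translates of a simplex contribute equally, so it suffices to count the $\Gamma$-translates in $NP$ of a simplex $\sigma$ parallel to $P$. Let $p=\dim P$. The points of $NP$ have $p+1$ non-negative barycentric coordinates with sum $N$, which are integers exactly at the points of $\Gamma$ and vary by at most $1$ on each simplex. Mark a vertex of $\sigma$. Its admissible positions are the non-negative integer vectors of sum $N$ in which $m$ prescribed coordinates are at least $1$, where $m\le p+1$ depends on $\sigma$. Their number is $\binom{N-m+p}{p}$, a polynomial for $N\ge1$.
\end{proof}

We need some facts about an $r$-regular set $Y$. Let $\varphi$ be the signed distance to $\partial Y$, so that $Y=\{\varphi\le0\}$. If $|\varphi(x)|\le r/2$, let $\nu(x)$ be the outer unit normal at the boundary point nearest to $x$. The function $\varphi$ lies between the signed distance functions given by the two balls at that point, and all three agree at $x$. Since $|z+u|\le|z|+\langle z,u\rangle/|z|+|u|^2/(2|z|)$, it follows that
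\begin{equation}\label{taylor}
|\varphi(y)-\varphi(x)-\langle\nu(x),y-x\rangle|\le|y-x|^2/r\qquad\text{for all }y.
\end{equation}
So $\nabla\varphi=\nu$, which is continuous. We also use the standard tube estimate $V_d(\{|\varphi|\le\eta\})\le C\eta\Ha^{d-1}(\partial Y)$ for $\eta\le r/2$.

Let $\varphi_h$ be affine on the simplices of $h\T$ and equal to $\varphi$ at the vertices. By \eqref{taylor} there is a $C_1$, depending only on $d$ and exceeding the squared diameters of the simplices of $\T$, such that for $|\varphi(x)|\le r/2$,
\begin{equation}\label{interp}
|\varphi_h(x)-\varphi(x)|\le C_1h^2/r,\qquad|\nabla\varphi_h-\nu(x)|\le C_1h/r,
\end{equation}
the latter on every $d$-simplex containing $x$.

If $\psi$ is affine on the simplices of a finite complex, then $\{\psi\le0\}$ deformation retracts onto the subcomplex spanned by the vertices with $\psi\le0$: in each simplex, move linearly towards the face spanned by these vertices. The same holds with strict inequalities. In particular,
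\begin{equation}\label{retract}
\chi_h(Y,Q)=\chi(Q\cap\{\varphi_h\le0\}).
\end{equation}

\begin{lem}\label{euler}
Let $X$ be compact and $r$-regular, $a\le r/C$, and $Q=aNP$ with $P\in\{\Delta,F\}$ and $aN\le r$. Then
\[
\int|\chi_a(gX,Q)-\chi(gX\cap Q)|\,dg\le C\Ha^{d-1}(\partial X)\,a^2/r.
\]
\end{lem}

\begin{proof}
Let $Y=gX$ and $h=2^{-i}a$, $i\ge0$. Consider a vertex $x$ of $\frac h2\T$ in the relative interior of a face $G$ of $Q$, where $G=Q$ is allowed. Write $\nu_G(x)$ for the projection of $\nu(x)$ onto the linear space parallel to $G$. Call $x$ critical if
\[
|\varphi(x)|\le C_1h^2/r\quad\text{and}\quad|\nu_G(x)|\le2C_1h/r,
\]
and let $Z_h$ be the number of critical vertices.

\emph{Step 1: $|\chi_h(Y,Q)-\chi_{h/2}(Y,Q)|\le CZ_h$.} The functions $\psi_\tau=(1-\tau)\varphi_h+\tau\varphi_{h/2}$, $0\le\tau\le1$, are affine on the simplices of $\frac h2\T$. We follow the subcomplex of $Q$ spanned by the vertices with $\psi_\tau\le0$. A vertex $x$ enters or leaves it at most once. If it does, then $|\varphi(x)|\le|\varphi_h(x)-\varphi(x)|\le Ch\le r/2$, so $|\varphi(x)|\le C_1h^2/r$ by \eqref{interp}. Perturb the vertex values of $\psi_0$ and $\psi_1$ slightly, without altering the initial and final subcomplexes, so that these changes occur one at a time and with $0<\tau<1$.

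When $x$ enters or leaves, the Euler characteristic changes by $\pm(1-\chi(L^-))$, where $L^-$ is the part of the link of $x$ in $Q$ spanned by the vertices with $\psi_\tau<0$. This change is bounded by $C$. Suppose $x$ is not critical, and let $e=-\nu_G(x)$. By \eqref{interp}, $\langle\nabla\psi_\tau,e\rangle<0$ on all $d$-simplices containing $x$. Let $\psi$ be the positively homogeneous function on the tangent cone of $Q$ at $x$ that agrees with $\psi_\tau(x+\cdot)$ near $0$. The cone contains the line $\R e$, and $\psi$ decreases strictly in direction $e$. Hence $\{\psi<0\}$ is star-shaped about $e$. It is homotopy equivalent to $L^-$, so $\chi(L^-)=1$ and there is no change.

\emph{Step 2: $\int Z_h\,dg\le C\Ha^{d-1}(\partial X)h^2/r$.} Fix a vertex $x$ in the relative interior of an $l$-dimensional face. Under $dg$, the point $g^{-1}x$ is Lebesgue distributed, and given this point, $\nu(x)$ is uniform on the sphere. So the set of $g$ for which $x$ is critical has measure at most $C\Ha^{d-1}(\partial X)(h^2/r)(h/r)^l$. The face contains at most $C(r/h)^l$ vertices, and the claim follows.

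\emph{Step 3: $\chi_h(Y,Q)\to\chi(Y\cap Q)$ for almost all $g$.} By Step 2 and the Borel--Cantelli lemma, for almost all $g$ we have $Z_h=0$ for all small $h=2^{-i}a$. For such $g$, no point $x\in\partial Y$ in the relative interior of a face $G$ has $\nu_G(x)=0$. Otherwise, by \eqref{taylor} and \eqref{interp}, the vertices of a simplex of $\frac h2\T$ in $G$ containing $x$ would be critical for all small $h$.

Gluing the constant vector fields $\nu_G(x)$, $x\in\partial Y\cap Q$, by a partition of unity, we obtain a smooth vector field $\zeta$ tangent to all faces of $Q$ with $\langle\zeta,\nu\rangle>0$ on $Q\cap\{|\varphi|\le\delta\}$ for some $\delta\in(0,r/2)$. Its flow preserves $Q$. For small $h$ we have $|\varphi_h-\varphi|<\delta$, and by \eqref{interp} both $\varphi$ and $\varphi_h$ increase strictly along the flow in this band. The backward flow therefore retracts both $Q\cap Y$ and $Q\cap\{\varphi_h\le0\}$ onto $Q\cap\{\varphi\le-\delta\}$. Now use \eqref{retract}.

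Summing the bounds of Steps 1 and 2 over $h=2^{-i}a$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Let $\sum_kp_k(P)N^k$ be the polynomial in Lemma \ref{ehrhart}, and let $M=\lfloor r/((d+1)a)\rfloor$. By \eqref{kin} and Lemma \ref{euler}, the polynomial
\[
\sum_{k=0}^d\big(p_k(P)-a^kb_kV_k(P)V_{d-k}(X)\big)N^k
\]
is bounded in absolute value by $C\Ha^{d-1}(\partial X)a^2/r$ at $N=M,2M,\dots,(d+1)M$. By Lagrange interpolation, its $k$th coefficient is at most $CM^{-k}\le C(a/r)^k$ times this bound.

Choose numbers $\lambda_{k,N}$ with $\sum_{N=1}^{d+1}\lambda_{k,N}N^i=1_{\{i=k\}}$ for $0\le i\le d$. Since $V_k(\Delta)>V_k(F)$ for $1\le k\le d$, we may define $f_k$ on the window $W=\Gamma\cap(d+1)\Delta$ by
\begin{equation}\label{fk}
f_k(\xi_a(Y))=\sum_{N=1}^{d+1}\lambda_{k,N}\,\frac{\chi_a(Y,aN\Delta)-\chi_a(Y,aNF)}{b_k(V_k(\Delta)-V_k(F))}.
\end{equation}
Then $\int f_k(\xi_a(gX))\,dg=(p_k(\Delta)-p_k(F))/(b_k(V_k(\Delta)-V_k(F)))$, which gives \eqref{singlebound}. The last claim follows from \eqref{meanX}.
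\end{proof}

Note that $f_k(\emptyset)=f_k(W)=0$.

\section{Boolean models with smooth grains}\label{smooth}
Let $r(K)$ be the largest radius of a ball sliding freely in $K$. If $r(K)>0$, then $K$ is $r(K)$-regular. For $m\ge0$ we consider the condition
\begin{equation}
r(K)>0\text{ a.s.}\quad\text{and}\quad E\big(V_{d-1}(K)\,r(K)^{-m}\big)<\infty.\tag{$A_m$}
\end{equation}
It becomes stronger as $m$ grows. The assumption $r(K)\ge\varepsilon>0$ of \cite{Sv1,HS} implies $(A_m)$ for all $m$. For balls, $(A_{d-1})$ holds whatever the distribution of the radius.

\begin{thm}\label{main}
Let $d\ge2$, $0\le j\le d-1$, and $q=d-j$. There is a local estimator $\hat V_j$, with window and weights depending only on $d$ and $j$, such that
\[
\lim_{a\to0}E\hat V_j(\Xi)=\Vb_j(\Xi)
\]
for all Boolean models satisfying $(A_{q-1})$, and
\[
E\hat V_j(\Xi)=\Vb_j(\Xi)+O(a^2)
\]
for all Boolean models satisfying $(A_{q+1})$.
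\end{thm}

The idea is to place copies of $W$ around a set $S_0$ in such a way that they become independent once $S_0$ is white. Let $\mathcal G$ be the finite group of rotations preserving $\Z^d$. It is transitive on the $2d$ vectors $\pm e_i$, so we can pick $\rho_1,\dots,\rho_{d+1}\in\mathcal G$ with $\rho_1$ the identity and the $\rho_ie_1$ distinct. For an even integer $L>0$, put
\[
W_i=\rho_i(Le_1+W),\qquad S_0=\bigcup_{\rho\in\mathcal G}\bigcup_{i\ne l}\rho\big(\tfrac12(W_i\oplus W_l)\big)\subseteq\Z^d.
\]
Let $R=\max_{x\in W}|x|$. Each $y\in S_0$ is within distance $R$ of a point $\frac L2(e+e')$ with distinct $e,e'\in\{\pm e_i\}$, and $\frac12(e+e')-e_1$ lies in the interior of $\Sigma$. We may therefore fix $L$, depending only on $d$, such that
\begin{equation}\label{margin}
\text{the ball of radius $R+1$ about $y-Le_1$ lies in $\Sigma$ for all $y\in S_0$.}
\end{equation}
The first lemma shows that requiring $S_0$ to be white does not disturb the cancellations in $f_k$.

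\begin{lem}\label{cone}
If $Y$ is $r$-regular, $a\le r/C$, and $f_k(\xi_a(Y-aLe_1))\ne0$, then $Y\cap aS_0=\emptyset$.
\end{lem}

\begin{proof}
After a translation, the hypothesis is $f_k(\xi_a(Y))\ne0$, and we must show $\varphi(a(y-Le_1))>0$ for $y\in S_0$. The window contains both black and white points, so $|\varphi(0)|\le Ra$. Put $\nu=\nu(0)$. By \eqref{taylor}, $|\nabla\varphi_a-\nu|\le Ca/r$ on $a(d+1)\Delta$.

Suppose $\varphi_a$ were decreasing in some direction $u_i$ throughout this simplex. Moving points in direction $u_i$ until they reach $aNF$ would then retract $aN\Delta\cap\{\varphi_a\le0\}$ onto $aNF\cap\{\varphi_a\le0\}$. By \eqref{retract}, all terms of \eqref{fk} would vanish. Hence $\langle\nu,u_i\rangle\ge-Ca/r$ for all $i$.

By \eqref{margin}, $y-Le_1-(R+1)\nu$ is a combination of the $u_i$ with bounded non-negative coefficients. Thus $\langle\nu,y-Le_1\rangle\ge R+1-Ca/r$, and \eqref{taylor} yields $\varphi(a(y-Le_1))\ge a(1-Ca/r)>0$.
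\end{proof}

For $\emptyset\ne T\subseteq W$, define
\[
x_T=\Lambda_a(S_0\cup(Le_1+T))-\Lambda_a(S_0),\qquad y_T=1-e^{-x_T}.
\]
Both are $O(a)$ by the Steiner formula. As $f_k(\emptyset)=0$, we can write $f_k(\xi)=\sum_{T\ne\emptyset}\alpha_{k,T}1_{\{\xi\cap T\ne\emptyset\}}$. Put $z_k=\sum_T\alpha_{k,T}x_T$ and $b=b_1V_1(\conv S_0)$.

\begin{lem}\label{zk}
Under $(A_{k-1})$, $z_k=a^k(v_{d-k}+o(1))$. Under $(A_{k+1})$, $z_k=a^k(v_{d-k}+O(a^2))$. Under $(A_1)$, $\Lambda_a(S_0)=v_d+abv_{d-1}+O(a^2)$.
\end{lem}

\begin{proof}
We have $z_k=\gamma EJ_k(K)$ with
\[
J_k(K)=\int f_k(\xi_a(gK-aLe_1))1_{\{gK\cap aS_0=\emptyset\}}\,dg.
\]
The first two claims follow, using dominated convergence, from the bound
\begin{equation}\label{pergrain}
|J_k(K)-a^kV_{d-k}(K)|\le Ca^kV_{d-1}(K)\,r^{1-k}\min\{1,a^2/r^2\},\qquad r=r(K).
\end{equation}
For $a\le r/C$, this is Lemma \ref{cone} together with \eqref{singlebound}. Let $a>r/C$. The integrand vanishes unless some point of the window lies in $gK$ within distance $Ca$ of its boundary. Since $K$ is convex, $|J_k(K)|\le CaV_{d-1}(K)\le Ca^kr^{1-k}V_{d-1}(K)$. Also $V_{d-k}(K)\le Cr^{1-k}V_{d-1}(K)$ by monotonicity of mixed volumes, as $K$ contains a ball of radius $r$. This proves \eqref{pergrain}.

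By \eqref{kin}, the last claim holds with $\conv S_0$ in place of $S_0$. It remains to bound the measure of the $g$ for which $gK$ meets $a\conv S_0$, say in $x$, but misses $aS_0$. If $a\le r/C$, choose $y\in S_0$ with $\langle\nu(x),ay-x\rangle\le0$. Then $0<\varphi(ay)\le Ca^2/r$ by \eqref{taylor}, so the measure is at most $CV_{d-1}(K)a^2/r$. If $r/C<a\le1$, the Steiner formula bounds it by $CaV_{d-1}(K)+Ca^2\sum_{i\le d-2}V_i(K)$, and here $a\le Ca^2/r$. In both cases the bound has mean $O(a^2)$.
\end{proof}

\begin{lem}\label{product}
For every polynomial $\pi$ of degree at most $d+1$ in the variables $y_T$, there is a weight function $w$ on $S_0\cup W_1\cup\dots\cup W_{d+1}$ such that $Ew(\xi_a(\Xi))=e^{-\Lambda_a(S_0)}\pi(y)$ for all $a$ and all Boolean models.
\end{lem}

\begin{proof}
By linearity, let $\pi=y_{T_1}\cdots y_{T_m}$ with $0\le m\le d+1$. Let $w$ be the indicator of the event that $S_0$ is white and each $\rho_i(Le_1+T_i)$, $i\le m$, contains a black point.

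A convex set meeting both $aW_i$ and $aW_l$, $i\ne l$, contains a midpoint belonging to $aS_0$. Hence the families
\[
\{Y\mid Y\cap aS_0=\emptyset,\ Y\cap a\rho_i(Le_1+T_i)\ne\emptyset\},\qquad i\le m,
\]
of convex sets are disjoint from each other and from the family of sets meeting $aS_0$. Their $\Theta$-measures are $x_{T_i}$, by isotropy and $\rho_iS_0=S_0$. A Poisson process is independent on disjoint families, so the event has probability $e^{-\Lambda_a(S_0)}\prod_i(1-e^{-x_{T_i}})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The expression $(1+bz_1)M_q(z_1,\dots,z_q)$ is a polynomial in the $x_T$ with coefficients depending only on $d$ and $q$. Substitute $x_T=\sum_{l\ge1}y_T^l/l$ and discard all monomials of degree above $q+1$. This gives a polynomial $\pi(y)$, and the discarded part is $O(a^{q+2})$. With the weights provided by Lemma \ref{product},
\[
E\hat V_j(\Xi)=a^{-q}e^{-\Lambda_a(S_0)}(1+bz_1)M_q(z_1,\dots,z_q)+O(a^2).
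\]
Under $(A_{q-1})$, Lemma \ref{zk} and the form of $M_q$ show that $a^{-q}M_q(z_1,\dots,z_q)$ tends to $M_q(v_{d-1},\dots,v_{d-q})$, while $e^{-\Lambda_a(S_0)}(1+bz_1)\to e^{-v_d}$. Under $(A_{q+1})$, the error in both limits is $O(a^2)$. Comparison with \eqref{miles} completes the proof.
\end{proof}

\section{Boolean models with polytopes as grains}\label{poly}
In this section, the typical grain is a uniform random rotation of a fixed simple polytope $K_0$. The window is fixed, but the weights may be arbitrary functions of $a$. The exterior angle between adjacent facets is the angle between their outer normals.

\begin{thm}\label{neg}
Let $0\le j\le d-2$, and let $\hat V_j$ be any local estimator.
\begin{itemize}
\item[(i)] There are an intensity $\gamma$ and a parallelepiped $K_0$ for which $E\hat V_j(\Xi)$ does not converge to $\Vb_j(\Xi)$.
\item[(ii)] If $d=3$ and $\beta_0>0$, the same happens for some $\gamma$ and some simple polytope $K_0$ with all exterior angles less than $\beta_0$.
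\end{itemize}
\end{thm}

The volume and the surface area can be estimated for general convex grains \cite{ONS}, so the range of $j$ is sharp.

Write $h_T$ for the support function of $T$. The set $\{x\mid x+a\rho T\subseteq K_0\}$ arises from $K_0$ by moving the facet with outer normal $n_i$ inwards by $ah_{\rho T}(n_i)$. Near a simple polytope, the volume is a polynomial in the support numbers, see \cite[Section 5.1]{Sc}. So for small $a$, $U_T(K_0,a)$ is a polynomial in $a$. Its constant term is $V_d(K_0)$, and its linear coefficient is $V_{d-1}(K_0)$ times a number depending only on $T$. Denote the coefficient of $a^2$ by $\omega_T(K_0)$.

\begin{lem}\label{reduce}
Let $\mathcal K$ be a family of simple polytopes closed under dilation, and let $j\le d-2$. If some local estimator $\hat V_j$ is asymptotically unbiased for all $\gamma>0$ and $K_0\in\mathcal K$, then there are finitely many numbers $m_T$ with
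\begin{equation}\label{second}
\sum_Tm_T\,\omega_T(K_0)=V_{d-2}(K_0)\qquad\text{for all }K_0\in\mathcal K.
\end{equation}
\end{lem}

\begin{proof}
Let $q=d-j$. By \eqref{UT}, $\Lambda_a(S)=\gamma p_S(a)$ for small $a$, where $p_S(a)=\sum_kp_{S,k}a^k$ is a polynomial depending on $K_0$. Let $\mathcal F$ be the span of the functions $e^{-\gamma p_S(a)}$, $S\subseteq I_n$, of $(a,\gamma,K_0)$. The coefficient of $a^m$ in an element of $\mathcal F$ is multiplied by $t^{-m}$ when $(\gamma,K_0)$ is replaced by $(t^{-d}\gamma,tK_0)$.

Choose a basis $F_1,\dots,F_D$ of $\mathcal F$ adapted to the order of vanishing at $a=0$. That is, $F_i=a^{o_i}(G_i+O(a))$, where the functions $G_i(\gamma,K_0)$ having the same order $o_i$ are linearly independent. By the scaling property all $G_i$ are linearly independent, so there are $D$ pairs $(\gamma,K_0)$ at which their values form an invertible matrix.

By \eqref{mean}, the mean estimator has the form $\sum_it_i(a)a^{-o_i}F_i$. Its convergence at these $D$ pairs forces each $t_i(a)$ to have a limit $t_i$. Hence $\Vb_j=\sum_it_iG_i$, and by scaling only terms with $o_i=q$ occur. Thus $\Vb_j$ is the coefficient of $a^q$ in a function $\sum_S\alpha_Se^{-\gamma p_S(a)}$ with constant $\alpha_S$.

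Multiply this identity by $e^{\gamma V_d(K_0)}$. Both sides become polynomials in $\gamma$, and by \eqref{miles} the coefficients of $\gamma^{q-1}$ give
\[
\sum_{S\ne\emptyset}\alpha_S\,p_{S,1}^{\,q-2}\,p_{S,2}=c\,V_{d-1}(K_0)^{q-2}\,V_{d-2}(K_0)
\]
with a constant $c\ne0$. Now $p_{S,1}/V_{d-1}(K_0)$ does not depend on $K_0$, and $p_{S,2}$ is a fixed linear combination of the $\omega_T(K_0)$. This yields \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(i)]
Let $n_2=e_1\cos\beta+e_2\sin\beta$ with $0<\beta<\pi$, let $n_i=e_i$ for $i\ne2$, and let $K_0=\{x\mid0\le\langle x,n_i\rangle\le L_i\text{ for all }i\}$. With $\wid_T(u)=h_T(u)+h_T(-u)$ and $\rho$ a uniform rotation,
\[
U_T(K_0,a)=\frac1{\sin\beta}\,E\prod_{i=1}^d\big(L_i-a\wid_T(\rho n_i)\big)
\]
for small $a$. Suppose \eqref{second} holds for all these $K_0$. Both sides are polynomials in the $L_i$, and $L_3\cdots L_d$ has coefficient $1$ in $V_{d-2}(K_0)$. Therefore
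\[
\sin\beta=\sum_Tm_TE\big(\wid_T(\rho n_1)\wid_T(\rho n_2)\big).
\]
The mean on the right equals $E\wid_T(\rho n_1)^2-\frac12E(\wid_T(\rho n_1)-\wid_T(\rho n_2))^2$. As $\wid_T$ is Lipschitz, the right hand side is a constant plus $O(\beta^2)$. This is impossible as $\beta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(ii)]
Suppose \eqref{second} holds for all simple polytopes in $\R^3$ with exterior angles less than $\beta_0$. Consider a facet and one of its edges, of length $\ell$ and exterior angle $\beta$. Through this edge, the area of the facet changes at rate $\ell/\sin\beta$ when the neighbouring facet is moved outwards, and at rate $-\ell\cot\beta$ when the facet itself is moved outwards. Hence
\[
\omega_T(K_0)=\sum_{\text{edges}}\ell\,\frac{H_T(\beta)-H_T(0)\cos\beta}{\sin\beta},\qquad H_T(\beta)=E\big(h_T(\rho u)h_T(\rho u')\big),
\]
where $u,u'$ are unit vectors at angle $\beta$. Also $V_1(K_0)=\sum\ell\beta/(2\pi)$. With $H=\sum m_TH_T$ and
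\[
e(\beta)=H(\beta)-H(0)\cos\beta-\frac{\beta\sin\beta}{2\pi},
\]
equation \eqref{second} says that $\sum\ell\,e(\beta)/\sin\beta=0$. Simple polytopes with arbitrarily small exterior angles exist: circumscribe the unit ball using a generic and sufficiently dense set of normals. So we have a contradiction once we show that the continuous function $e$ has no zeros in some interval $(0,\beta_1)$.

Let $\mathcal Lf=f''+f'\cot\beta+2f$. This is the action of $\Delta_{S^2}+2$ on functions of the angle, $\Delta_{S^2}$ being the spherical Laplacian. The distribution $\mu_T=(\Delta_{S^2}+2)h_T$ is the sum, over the edges of $\conv T$, of the edge length times arc length measure on the arc of outer normals of that edge. Distinct arcs meet only at endpoints. Applying $\Delta_{S^2}+2$ in both $u$ and $u'$ shows that $8\pi^2\sin\beta\,\mathcal L^2H_T$ is the density of the distance between two points under $\mu_T\otimes\mu_T$.

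We compute this density for small $\beta$. Pairs on one arc, or on two arcs meeting at angle $\pi$, contribute an affine function of $\beta$. Consider two arcs meeting at angle $\theta\in(0,\pi)$ and points on them at distances $s,t$ from the common endpoint. Let $\phi\in(0,\pi-\theta)$ be the angle opposite to $s$ in the resulting spherical triangle. Then $\partial\beta/\partial t=\cos\phi$ and $\sin s=k\sin\phi$, where $k=\sin\beta/\sin\theta$. So these pairs contribute a multiple of
\[
D_\theta(\beta)=\int_0^{\pi-\theta}\frac{k\,d\phi}{\sqrt{1-k^2\sin^2\phi}}.
\]
Moreover, $\mathcal L\cos\beta=0$ and $\sin\beta\,\mathcal L^2(\beta\sin\beta)=2\beta+\beta/\sin^2\beta-\cot\beta$. Altogether, for small $\beta>0$,
\begin{equation}\label{L2}
\sin\beta\,\mathcal L^2e(\beta)=c+c'\beta+\sum_\theta c_\theta D_\theta(\beta)-\frac1{2\pi}\Big(\frac\beta{\sin^2\beta}-\cot\beta\Big),
\end{equation}
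with a finite sum over $\theta\in(0,\pi)$. In particular $e$ is smooth there, and the right hand side is analytic at $0$.

Assume the right hand side vanishes identically. Expand it in $x=\sin\beta$, using
\[
\beta=\int_0^1\frac{x\,dv}{\sqrt{1-x^2v^2}},\qquad\frac\beta{\sin^2\beta}-\cot\beta=\int_0^1\frac{2xv^2\,dv}{\sqrt{1-x^2v^2}}.
\]
The coefficient of $x^{2m+1}$ gives
\[
\frac{c'}{2m+1}+\sum_\theta\frac{c_\theta}{\sin^{2m+1}\theta}\int_0^{\pi-\theta}\sin^{2m}\phi\,d\phi=\frac1{\pi(2m+3)},\qquad m\ge0.
\]
For $\theta\ge\pi/2$, the factor multiplying $c_\theta$ equals $\int_0^1v^{2m}(1-v^2\sin^2\theta)^{-1/2}dv$ and is bounded in $m$. For $\theta<\pi/2$ it grows like $m^{-1/2}\sin^{-2m}\theta$. These rates are distinct, so $c_\theta=0$ for $\theta<\pi/2$. The function
\[
c'+\sum_{\theta\ge\pi/2}c_\theta(1-v^2\sin^2\theta)^{-1/2}-v^2/\pi
\]
therefore has vanishing even moments on $(0,1)$ and must be zero. It is analytic in $v^2\in(-\infty,1)$, but as $v^2\to-\infty$ only its last term is unbounded. This is a contradiction.

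Thus $\mathcal L^2e$ has no zeros in some interval $(0,\beta_1)$. Finally,
\[
\mathcal Lf=\frac{\big(\sin\beta\cos^2\beta\,(f/\cos\beta)'\big)'}{\sin\beta\cos\beta}.
\]
By Rolle's theorem, zeros of $e$ accumulating at $0$ would produce zeros of $\mathcal L^2e$ accumulating at $0$. Hence $e$ has no zeros near $0$.
\end{proof}

\section{General Boolean models in the plane}\label{plane}
Now let $d=2$. We make no smoothness assumption and require only that
\begin{equation}\label{shape}
E\big(V_1(K)^2/V_2(K)\big)<\infty.
\end{equation}
This holds if the grains contain a disc of fixed radius, and so in the setting of \cite{Sv1}. A corner of $K$ is a boundary point whose outer normals fill an arc of length $\beta>0$. Its interior angle is $\pi-\beta$.

For a finite set $T\ne\emptyset$, let $\ell_e$ and $u_e$ be the lengths and outer normals of the edges of $\conv T$, where a segment has two edges and a point has none. Define a measure on $[0,\pi]$ and a function on $(0,\pi)$ by
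\[
\sigma_T=\sum_{e,e'}\ell_e\ell_{e'}\,\delta_{\angle(u_e,u_{e'})},\qquad\psi_T(\beta)=\frac1{8\pi\sin\beta}\int\kappa(\beta-\theta)\,\sigma_T(d\theta).
\]
Here $\kappa(x)=\sin x-x\cos x$ for $x\ge0$ and $\kappa(x)=0$ for $x<0$. For $w$ as in \eqref{expand}, put $\sigma_w=\sum m_T\sigma_T$, $\psi_w=\sum m_T\psi_T$, and, following the numbering of \cite{Sv1},
\[
c_3=-2\sum_S\alpha_SV_1(\conv S),\quad c_4=\sum_Tm_TV_2(\conv T),\quad c_5=2\sum_S\alpha_SV_1(\conv S)^2.
\]

\begin{thm}\label{corner}
Assume \eqref{shape} and $w(\emptyset)=w(I_n)=0$. Then
\[
a^{2-j}E\hat V_j(\Xi)=e^{-v_2}\bigg(ac_3\frac{v_1}\pi+a^2\Big(c_4\gamma+c_5\frac{v_1^2}{\pi^2}+\gamma E\sum_{\text{corners of }K}\psi_w(\beta)\Big)\bigg)+o(a^2).
\]
\end{thm}

Recall that $\Vb_1=v_1e^{-v_2}$ and $\Vb_0=(\gamma-v_1^2/\pi)e^{-v_2}$. So for grains without corners, $\hat V_1$ has bias $o(a)$ if $(c_3,c_4,c_5)=(\pi,0,0)$, and $\hat V_0$ is asymptotically unbiased if $(c_3,c_4,c_5)=(0,1,-\pi)$. For $n=2$ these are the equations of \cite{Sv1}.

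\begin{lem}\label{erosion}
Let $K$ be a planar convex body with interior points and $P=\conv T$. Then
\[
U_T(K,a)=V_2(K)-\tfrac2\pi aV_1(P)V_1(K)+a^2\Omega(a),
\]
where $|\Omega(a)|\le C_TV_1(K)^2/V_2(K)$ for all $a>0$ with $C_T$ depending only on $T$, and
\[
\lim_{a\to0}\Omega(a)=V_2(P)+\sum_{\text{corners of }K}\psi_T(\beta).
\]
\end{lem}

\begin{proof}
We may assume that $0\in P$ and that $P$ lies in the disc of radius $R$ about $0$. First fix the orientation of $K$, and put $K_t=\{x\mid x+tP\subseteq K\}$. Let $\varrho$ be the inradius of $K$, so that $V_2(K)\le2\varrho V_1(K)$. For $t<\varrho/R$ we have the classical formula $\frac d{dt}V_2(K_t)=-\sum_e\ell_eh_{K_t}(u_e)$, see \cite{Ma} or \cite[Section 7.5]{Sc}. With $Q_t=(h_K-h_{K_t})/t$, it gives for $a<\varrho/R$
\begin{equation}\label{Ka}
V_2(K_a)=V_2(K)-a\sum_e\ell_eh_K(u_e)+\int_0^at\sum_e\ell_eQ_t(u_e)\,dt.
\end{equation}
Averaged over rotations of $K$, the left hand side is $U_T(K,a)$ and the linear term is as claimed.

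The set $K_t$ contains the copy of $K$ shrunk by the factor $1-tR/\varrho$ about the incentre. Hence $0\le Q_t\le R\diam K/\varrho\le2RV_1(K)^2/V_2(K)$, which bounds $\Omega(a)$ for $a<\varrho/R$. For $a\ge\varrho/R$ the bound follows from $0\le U_T\le V_2(K)\le2RaV_1(K)$ and $1/a\le2RV_1(K)/V_2(K)$.

Let $u$ be an outer normal at $x\in\partial K$, and let $\mathcal C$ be the tangent cone at $x$. If $x+ty\in K_t$, then $y+P\subseteq\mathcal C$. Conversely, if $y+P$ lies in the interior of $\mathcal C$, then $x+ty\in K_t$ for small $t$. Therefore
\[
\lim_{t\to0}Q_t(u)=-\sup\{\langle y,u\rangle\mid y+P\subseteq\mathcal C\}.
\]
Identify unit vectors with angles. The limit equals $h_P(u)$ unless $u$ is interior to the normal arc $[\theta_0,\theta_0+\beta]$ of a corner. On such an arc, it is the solution of $f''+f=0$ that agrees with $h_P$ at the endpoints. Since $h_P''+h_P=\sum_{e'}\ell_{e'}\delta_{u_{e'}}$, it exceeds $h_P(u)$ by $\sum_{e'}\ell_{e'}G_\beta(u-\theta_0,u_{e'}-\theta_0)$. Here $G_\beta$ is the Green function
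\[
G_\beta(s,s')=\frac{\sin(\min\{s,s'\})\,\sin(\beta-\max\{s,s'\})}{\sin\beta}
\]
on $[0,\beta]^2$, extended by zero. So the last term of \eqref{Ka}, divided by $a^2$, tends to
\[
V_2(P)+\frac12\sum_{\text{corners}}\sum_{e,e'}\ell_e\ell_{e'}G_\beta(u_e-\theta_0,u_{e'}-\theta_0).
\]
Under a uniform rotation of $K$, each $\theta_0$ is uniform. For two normals at angle $\theta$, the mean of $G_\beta$ is zero if $\theta\ge\beta$, and otherwise it is
\[
\frac1{2\pi\sin\beta}\int_0^{\beta-\theta}\sin s\,\sin(\beta-\theta-s)\,ds=\frac{\kappa(\beta-\theta)}{4\pi\sin\beta}.
\]
Bounded convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corner}]
By \eqref{UT}, \eqref{shape}, Lemma \ref{erosion}, and dominated convergence,
\[
\Lambda_a(S)=v_2+\tfrac2\pi aV_1(\conv S)v_1+a^2\lambda_S+o(a^2)
\]
for $S\ne\emptyset$ and certain $\lambda_S$. For the linear term we used $\sum_{\emptyset\ne T\subseteq S}(-1)^{|T|}h_T(u)=h_S(-u)$. The assumption on $w$ means that $\alpha_\emptyset=m_\emptyset=\sum_S\alpha_S=0$. Thus $-\sum_S\alpha_S1_{\{\xi\cap S\ne\emptyset\}}=w(\xi)$, and integration with respect to $\Theta$ gives $-\sum_S\alpha_S\Lambda_a(S)=\gamma\sum_Tm_TEU_T(K,a)$. Comparing the terms of order $a^2$, we get
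\[
-\sum_S\alpha_S\lambda_S=c_4\gamma+\gamma E\sum_{\text{corners of }K}\psi_w(\beta).
\]
It remains to expand the exponentials in \eqref{mean}.
\end{proof}

\section{Choices of weights in the plane}\label{weights}
For $n=2$ we use, as in \cite{Sv1}, weights $(w_1,\dots,w_6)$ attached to the configurations with no, one, two adjacent, two opposite, three, and four black points. Let $w_1=w_6=0$. For a side, a diagonal, a triangle, and the whole square, $m_T$ equals
\[
w_3-2w_2,\quad w_4-2w_2,\quad3w_2-2w_3-w_4+w_5,\quad-4w_2+4w_3+2w_4-4w_5,
\]
respectively. The $\alpha_S$ are obtained by interchanging $w_2$ and $w_5$. On $[0,\pi)$, the corresponding measures $\sigma_T$ are $2\delta_0$, $4\delta_0$, $4\delta_0+2\delta_{\pi/2}+4\sqrt2\delta_{3\pi/4}$, and $4\delta_0+8\delta_{\pi/2}$. Summation gives
\begin{align*}
c_3&=4\big((2-\sqrt2)(w_2+w_5)+(2\sqrt2-2)w_3\big),\qquad c_4=2(w_2-w_5),\\
c_5&=4\big((2\sqrt2-5)w_2+(4-4\sqrt2)w_3+(3-2\sqrt2)w_4+(6\sqrt2-7)w_5\big),
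\end{align*}
in agreement with \cite{Sv1}, and the corner term
\begin{align*}
\pi\sin\beta\,\psi_w(\beta)={}&-w_3\kappa(\beta)+(2w_3+w_4-w_2-3w_5)\,\kappa\big(\beta-\tfrac\pi2\big)\\
&+2\sqrt2\,(3w_2-2w_3-w_4+w_5)\,\kappa\big(\beta-\tfrac{3\pi}4\big).
\end{align*}

\begin{cor}\label{best}
Consider the planar Boolean models satisfying \eqref{shape}.
\begin{itemize}
\item[(i)] The only $2\times2$ weights for which $\hat V_1$ has bias $o(a)$ in all these models are
\[
w=\tfrac{(2+\sqrt2)\pi}{16}\,(0,1,0,4,1,0).
\]
\item[(ii)] The only $2\times2$ weights for which $\hat V_0$ is asymptotically unbiased in all these models without acute corners are
\[
w=\Big(0,\ \tfrac14,\ 0,\ (3+2\sqrt2)\big(\sqrt2-\tfrac12-\tfrac\pi4\big),\ -\tfrac14,\ 0\Big).
\]
Their asymptotic bias is strictly positive as soon as acute corners occur with positive probability.
\end{itemize}
\end{cor}

\begin{proof}
Taking discs as grains and varying $\gamma$ forces $w_1=w_6=0$ and $(c_3,c_4,c_5)=(\pi,0,0)$ in (i), respectively $(0,1,-\pi)$ in (ii). Taking squares then forces $\psi_w(\pi/2)=0$, that is, $w_3=0$. The stated weights are the unique solutions. In (i) they give $\psi_w=0$. In (ii), $w_4\approx0.751$ and
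\[
\pi\sin\beta\,\psi_w(\beta)=\big(w_4+\tfrac12\big)\kappa\big(\beta-\tfrac\pi2\big)-2\sqrt2\big(w_4-\tfrac12\big)\kappa\big(\beta-\tfrac{3\pi}4\big).
\]
This vanishes for $\beta\le\pi/2$. It is positive for $\beta>\pi/2$, since $\kappa$ increases on $[0,\pi]$ and the first coefficient exceeds the second.
\end{proof}

Larger windows handle sharper corners, in contrast to Theorem \ref{neg}(ii).

\begin{prop}\label{angles}
For every $\alpha_0>0$ there is a local estimator $\hat V_0$ that is asymptotically unbiased for all planar Boolean models satisfying \eqref{shape} whose grains have no interior angle less than $\alpha_0$.
\end{prop}

\begin{proof}
By Theorem \ref{corner}, it suffices to find $w$ with $w(\emptyset)=w(I_n)=0$, $(c_3,c_4,c_5)=(0,1,-\pi)$, and $\sigma_w=0$ on $[0,\pi-\alpha_0)$.

For a lattice polygon $P$ with vertex set $T$, let $[P]$ be the weight function $1_{\{T\subseteq\xi\}}/V_2(P)$. It has $c_4=1$. Put $\mu(\alpha)=4\delta_{\pi-\alpha}/\sin\alpha$. On $(0,\pi)$, the measure $\sigma_{[P]}$ is $\mu(\alpha_1)+\mu(\alpha_2)+\mu(\alpha_3)$ for a triangle with interior angles $\alpha_i$, and $\mu(\alpha)+\mu(\pi-\alpha)$ for a parallelogram with angle $\alpha$.

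Choose lattice directions $0=\phi_0<\dots<\phi_m=\pi/2$ with increments at most $\alpha_0$. For $1\le i<m$, let $P_i$ be a lattice triangle with sides in the directions $\phi_0,\phi_i,\phi_{i+1}$, and let $P_i'$ be a lattice parallelogram with sides in the directions $\phi_0,\phi_{i+1}$. On $(0,\pi)$, the measure belonging to $[P_i]-[P_i']$ is $\mu(\phi_i)+\mu(\phi_{i+1}-\phi_i)-\mu(\phi_{i+1})$. With $P_0$ the unit square, the weight function
\[
w=[P_0]+2\sum_{i=1}^{m-1}([P_i]-[P_i'])
\]
therefore has $c_4=1$ and $\sigma_w=2\sum_{i=0}^{m-1}\mu(\phi_{i+1}-\phi_i)$ on $(0,\pi)$. So $\sigma_w$ vanishes on $(0,\pi-\alpha_0)$. Subtracting a multiple of $1_{\{0\in\xi\}}$ gives $w(I_n)=0$ without changing these properties.

Finally, consider $1_{\{\xi\cap S=\emptyset\}}-1_{\{0\notin\xi\}}$ for $S=\{0,e_1\}$, $\{0,2e_1\}$, and $\{0,e_1,2e_1\}$. These three weight functions vanish at $\emptyset$ and $I_n$, have $c_4=0$, and put no mass on $(0,\pi)$. Their triples $(c_3,c_5,\sigma(\{0\}))$ are $(-2,2,2)$, $(-4,8,8)$, and $(-4,8,4)$, which are linearly independent. Adding a suitable combination of them to $w$ yields $c_3=0$, $c_5=-\pi$, and $\sigma_w(\{0\})=0$.
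\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} T.~Banchoff. Critical points and curvature for embedded polyhedra. \emph{J. Differential Geom.} 1 (1967), 245--256.
\bibitem{Fe} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93 (1959), 418--491.
\bibitem{Fr} H.~Freudenthal. Simplizialzerlegungen von beschr\"ankter Flachheit. \emph{Ann. of Math.} 43 (1942), 580--582.
\bibitem{HS} J.~H\"orrmann and A.~M.~Svane. Local digital algorithms applied to Boolean models. \emph{Scand. J. Stat.} 44 (2017). arXiv:1511.00820.
\bibitem{Ka} J.~Kampf. A limitation of the estimation of intrinsic volumes via pixel configuration counts. \emph{Mathematika} 60 (2014).
\bibitem{Ma} G.~Matheron. La formule de Steiner pour les \'erosions. \emph{J. Appl. Probab.} 15 (1978), 126--135.
\bibitem{ONS} J.~Ohser, W.~Nagel, and K.~Schladitz. Miles formulae for Boolean models observed on lattices. \emph{Image Anal. Stereol.} 28 (2009), 77--92.
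\bibitem{SB} J.~Schmalzing and T.~Buchert. Beyond genus statistics: a unifying approach to the morphology of cosmic structure. arXiv:astro-ph/9702130.
\bibitem{Sc} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd edn. Cambridge University Press, 2014.
\bibitem{SW} R.~Schneider and W.~Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.
\bibitem{Sv1} A.~M.~Svane. Local digital estimators of intrinsic volumes for Boolean models and in the design based setting. arXiv:1310.1780.
\bibitem{Sv2} A.~M.~Svane. On multigrid convergence of local algorithms for intrinsic volumes. arXiv:1310.1783.
\bibitem{Sv3} A.~M.~Svane. Local digital algorithms for estimating the integrated mean curvature of $r$-regular sets. arXiv:1309.3845.
\end{thebibliography}

\end{document}
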